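# Drawing sparse graphs with a bounded number of edge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance number of a graph is the least number of distinct edge lengths in a straight-line drawing of it. We prove that it is bounded for bounded-degree graphs excluding any fixed minor. This includes bounded-degree planar graphs, and the case of bounded treewidth is a conjecture of Bakhajian and Feldheim. It is also bounded for graphs of maximum average degree at most $4-\varepsilon$, and in particular for all cubic graphs. The constant 4 is optimal. A random $\Delta$-regular graph has bounded distance number for $\Delta\le4$ and polynomially large distance number for $\Delta\ge5$.

## 1. Introduction

Graphs to be drawn are finite and simple. A *degenerate drawing* of $G$ maps its vertices to distinct points of the plane and its edges to segments. It is a *drawing* if no vertex lies in the interior of an edge. Edges may cross. The *distance number* $\operatorname{dn}(G)$ is the least number of distinct edge lengths in a drawing. The analogous minimum over degenerate drawings is $\operatorname{ddn}(G)\le\operatorname{dn}(G)$.

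### Previous results

Carmi, Dujmović, Morin and Wood [CDMW] introduced these parameters and proved the following.

- An $n$-vertex graph of bounded degree and bounded treewidth has $\operatorname{dn}=O(\log n)$.
- $\operatorname{dn}(K_{2,n})=\lceil\sqrt{n/2}\,\rceil$.
- Graphs of maximum degree 5 have unbounded distance number, with a polylogarithmic lower bound.
- For maximum degree $\Delta\ge7$ there is a polynomial lower bound, whose exponent tends to $0.864\ldots$ as $\Delta\to\infty$.

They left open degrees 3 and 4, and gave no $o(n)$ upper bound for general bounded-degree graphs.

Alon and Feldheim [AF] proved $\operatorname{ddn}\le3$ for outerplanar graphs, and asked which families have bounded distance number. Bakhajian and Feldheim [BF] proved $\operatorname{dn}\le13$ for outerplanar graphs, and conjectured a constant bound for graphs of bounded degree and bounded treewidth. To my knowledge, these are the best previous results on the questions considered here.

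### New results

**Theorem 1.** For all $h,\Delta$ there is a constant $C$ such that every $K_h$-minor-free graph of maximum degree at most $\Delta$ has distance number at most $C$.

Graphs of treewidth $k$ have no $K_{k+2}$ minor, so this proves the conjecture of [BF]. By the results above, neither hypothesis can be dropped.

Let $\operatorname{mad}(G)$ be the largest average degree of a subgraph of $G$. The next theorem needs no bound on the maximum degree.

**Theorem 2.** For every $\varepsilon>0$ there is a constant $C$ such that $\operatorname{mad}(G)\le4-\varepsilon$ implies $\operatorname{dn}(G)\le C$. In particular, graphs of maximum degree 3 and planar graphs of girth at least 5 have bounded distance number.

This is sharp, since $\operatorname{mad}(K_{2,n})<4$.

**Theorem 3.** Fix $\Delta$, and let $G$ be a uniformly random $\Delta$-regular graph on $n$ labelled vertices. The following hold with probability tending to 1.

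(a) If $\Delta\le4$, then $\operatorname{dn}(G)$ is at most an absolute constant.

(b) If $\Delta\ge5$, then for some $c=c(\Delta)>0$,
$$\operatorname{ddn}(G)\ge c\,\max\Big\{n^{\frac{2(\Delta-4)}{3\Delta}},\ (n/\log n)^{\frac{\Delta-4}{\Delta+4}}\Big\}.$$

**Theorem 4.** Every $n$-vertex graph of maximum degree $\Delta\ge1$ has $\operatorname{dn}=O_\Delta\big(n^{1-1/\lceil\Delta/2\rceil}\log^3n\big)$.

Thus for fixed $\Delta\ge5$ and large $n$, the largest distance number of an $n$-vertex graph of maximum degree $\Delta$ is $n^{1-\Theta(1/\Delta)}$.

### Methods

For Theorem 1 we map the graph into a product of trees. We then map that product into the isometry group of the plane, using algebraic units of modulus one whose other conjugates record depths in the trees. Algebraic numbers of modulus one have been used for unit-distance problems by Radchenko [Ra] and in OpenAI's disproof of the unit distance conjecture (see [A+]). As in [AF, BF], generic parameters remove unwanted incidences.

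For Theorems 2 and 3(a) we first place all vertices on a bounded set of points, and then separate them using rigidity theory. Rigid placements on few points were studied in [AN, Ki]. Sections 4–6 are independent of Sections 2–3.

## 2. From products of trees to the plane

In Sections 2 and 3, "bounded" and $O(\cdot)$ refer to bounds depending only on the parameters in the hypotheses.

Let $T_b$ be the tree of finite words over $\{1,\dots,b\}$, in which each word is adjacent to its one-letter extensions. A *$(b,d,K)$-code* of $G$ is a map $f=(f_1,\dots,f_d):V(G)\to T_b^d$ such that

- $\operatorname{dist}(f_i(u),f_i(v))\le K$ for every edge $uv$ and every $i$;
- every fibre of $f$ has at most $K$ elements.

Codes are regular maps in the sense of Benjamini, Schramm and Timár [BST]. The *root* of $T_b^d$ is the tuple of empty words.

**Lemma 5.** For all $b,d,K$ there is a map $x\mapsto g_x$ from $T_b^d$ to the orientation-preserving isometries of $\mathbb C$ with the following properties. Its fibres have bounded size. As $x,x'$ range over pairs at distance at most $K$ in every coordinate, $g_x^{-1}g_{x'}$ takes only finitely many values.

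*Proof.* Put $N=2d+1$, $F=\mathbb Q(2^{1/N})\subset\mathbb R$ and $L=F(i)\subset\mathbb C$. Let $\sigma_1,\dots,\sigma_N$ be embeddings of $L$ in $\mathbb C$, one from each conjugate pair. Together they embed the ring of integers $\mathcal O_L$ as a full lattice in $\mathbb C^N$.

By Dirichlet's unit theorem, $\mathcal O_F^\times$ has rank $d$ and $\mathcal O_L^\times$ has rank $2d$. So the kernel of the homomorphism $u\mapsto u\bar u$ from $\mathcal O_L^\times$ to $\mathcal O_F^\times$ contains a subgroup $U\cong\mathbb Z^d$. Its elements have modulus one.

Again by Dirichlet's theorem, $u\mapsto(\log|\sigma_ju|)_{j\le N}$ embeds $U$ as a lattice in a $d$-dimensional subspace of $\mathbb R^N$. After reordering the embeddings,
$$\lambda(u)=(\log|\sigma_ju|)_{j\le d}$$
is therefore an isomorphism from $U$ onto a full lattice in $\mathbb R^d$.

Put $\beta=b+1$. For a word $w=a_1\cdots a_\ell$, let $y(w)=\sum_k a_k\beta^{-k}$. Distinct words of length $\ell$ give distinct multiples of $\beta^{-\ell}$. For $x=(w_1,\dots,w_d)$, put $y_j(x)=y(w_j)$ if $j\le d$, and $y_j(x)=0$ if $d<j\le N$. By rounding to the two lattices, choose $u_x\in U$ and then $\alpha_x\in\mathcal O_L$ with
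$$\log|\sigma_ju_x|=-|w_j|\log\beta+O(1)\qquad(j\le d),\tag{1}$$
$$\sigma_j\alpha_x=\frac{y_j(x)}{\sigma_ju_x}+O(1)\qquad(j\le N).\tag{2}$$
Define $g_x(z)=u_x(z+\alpha_x)$. This is an isometry.

Let $x'=(w'_1,\dots,w'_d)$ be within distance $K$ of $x$ in every coordinate. Then
$$g_x^{-1}g_{x'}(z)=\rho z+\gamma,\qquad \rho=u_{x'}/u_x,\qquad\gamma=\rho\alpha_{x'}-\alpha_x.$$
By (1), $\lambda(\rho)$ is bounded. So $\rho$ lies in a fixed finite set, and all its conjugates are bounded. Now (2) gives
$$\sigma_j\gamma=\frac{y_j(x')-y_j(x)}{\sigma_ju_x}+O(1).$$
For $j>d$ the numerator is zero. For $j\le d$ it is $O(\beta^{-|w_j|})$, because $w_j,w_j'$ have a common prefix of length at least $|w_j|-K$. Hence all conjugates of the algebraic integer $\gamma$ are bounded, and $\gamma$ also lies in a fixed finite set.

Finally, suppose that $x'$ is any tuple with $g_{x'}=g_x$. Then $u_{x'}=u_x$ and $\alpha_{x'}=\alpha_x$. By (1) and (2), $|w_j'|=|w_j|+O(1)$ and $|y(w_j')-y(w_j)|=O(\beta^{-|w_j|})$. This leaves boundedly many choices for each $w'_j$. ∎

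**Proposition 6.** Graphs with a $(b,d,K)$-code have distance number bounded in terms of $b,d,K$.

*Proof.* Let $f$ be the code, and write $g_v=g_{f(v)}$. The graph has bounded degree, and $v\mapsto g_v$ has bounded fibres. So there is a proper colouring $c$, with boundedly many colours, that is injective on each of these fibres. Choose a point $\zeta_a\in\mathbb C$ for each colour $a$, and put
$$p_v=g_v(\zeta_{c(v)}).$$
An edge $uw$ has length $|\zeta_{c(u)}-g_u^{-1}g_w(\zeta_{c(w)})|$. By Lemma 5, there are boundedly many lengths.

For $u\ne v$, either $c(u)\ne c(v)$ or $g_u\neq g_v$. So $p_u-p_v$ is a nonzero polynomial in the $\zeta_a$.

Now take an edge $uw$ and a third vertex $v$. Since $c(u)\ne c(w)$, we may assume that $c(w)\notin\{c(u),c(v)\}$. We can make $p_u\ne p_v$, and then move $p_w$ freely by varying $\zeta_{c(w)}$. So the determinant expressing collinearity of these three points is a nonzero real polynomial.

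Choosing the $\zeta_a$ outside the zero sets of these finitely many polynomials gives a drawing. ∎

## 3. Proof of Theorem 1

By Proposition 6, it suffices to find a *bounded code*, meaning one with $b,d,K$ bounded. For bounded degree and bounded treewidth, one tree suffices [BST]. We treat arbitrary excluded minors.

Two operations will be used freely.

- Codes pull back along maps that have bounded fibres and send adjacent vertices to vertices at bounded distance. In particular, they restrict to subgraphs.
- Any disjoint union of graphs with $(b,d,K)$-codes has a $(b,d+1,K)$-code. In the new coordinate, send the $j$th graph to a word of length $j$.

**Lemma 7.** Suppose that $G$ has bounded degree, $Z\subseteq V(G)$ has bounded size, and $G-Z$ has a bounded code $f$. Then $G$ has a bounded code sending $Z$ to the root.

*Proof.* Fix a coordinate $f_i$, with values in $T_b$. Let $A$ consist of the empty word and the $f_i$-images of the vertices of $G-Z$ that have a neighbour in $Z$. Let $T_A$ be the smallest subtree containing $A$. Properly colour the edges of $T_b$ with $1,\dots,b+1$.

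For $x\in T_b$, let $x'$ be the nearest vertex of $T_A$. Let $\psi(x)$ be the word consisting of $\operatorname{dist}(x',A)$ copies of the letter $b+2$, followed by the colours along the path from $x'$ to $x$. Then $\psi:T_b\to T_{b+2}$ is 1-Lipschitz and sends $A$ to the empty word.

At most $|A|^2$ vertices of $T_A$ have any given distance from $A$, since each lies on a path from its nearest point of $A$ to a point of $A$. Also, $x'$ and $\psi(x)$ determine $x$. So the fibres of $\psi$ have size at most $|A|^2$. Replace each $f_i$ by the corresponding $\psi\circ f_i$, and send $Z$ to the root. ∎

**Lemma 8.** Planar graphs of bounded degree have bounded codes.

*Proof.* Such a graph $G$ is a subgraph of a plane triangulation of bounded degree [KB]. Insert a new triangle in one face, join it to the boundary of that face by six edges, and make it the outer face. All vertices of $G$ are now interior.

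By Koebe's theorem, the triangulation is the tangency graph of discs with disjoint interiors. Let their centres be $z_v$ and their radii $r_v$. The ring lemma [RSu] says that if $k$ discs of a packing surround a disc of radius $r$, then each has radius at least $c_kr$, where $c_k>0$. So $r_u/r_v$ is bounded for $uv\in E(G)$.

Map $v$ to $(z_v,r_v)$ in the upper half-space model of $\mathbb H^3$. The hyperbolic distance $\delta$ between the images of distinct vertices $u,v$ satisfies
$$\cosh\delta=1+\frac{|z_u-z_v|^2+(r_u-r_v)^2}{2r_ur_v}\ \ge\ 1+\frac{r_u}{r_v}+\frac{r_v}{r_u},$$
with equality for tangent discs. Thus the images are uniformly separated, and adjacent vertices have images at bounded distance.

Buyalo, Dranishnikov and Schroeder [BDS] proved that a hyperbolic group whose boundary has dimension $m$ embeds quasi-isometrically in a product of $m+1$ binary trees. Applying this to a cocompact lattice gives a quasi-isometric embedding of $\mathbb H^3$ in a product of three binary trees. Compose our map with this embedding, rounding to vertices. Each fibre is a uniformly separated set of bounded diameter in $\mathbb H^3$, so it has bounded size. ∎

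**Lemma 9.** Graphs of bounded degree and bounded Euler genus have bounded codes.

*Proof.* We use induction on the genus, starting from Lemma 8. We may assume that $G$ is connected and cellularly embedded in a surface of positive Euler genus. See [MT] for the standard facts about embeddings.

Let $C$ be a shortest noncontractible cycle. It is isometric in $G$: a shortcut would give two shorter cycles, at least one of them noncontractible.

Cut the surface along $C$ and cap the holes. This gives a graph $G'$ whose components have smaller Euler genus and whose maximum degree is no larger. By induction, $G'$ has a bounded code $f'$, say a $(b,d,K)$-code.

Let $\pi:G'\to G$ be the projection. The preimage $C'$ of $C$ is either two copies of $C$ or one cycle of twice its length, and $\pi$ is an isomorphism from $G'-V(C')$ to $G-V(C)$. Cover $V(C')$ by four subpaths $P_1,\dots,P_4$ of length at most $|C|/2$. Each projects to a shortest path of $G$. Put
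$$A_j=\{x\in V(G'):\operatorname{dist}_{G'}(x,P_j)=\operatorname{dist}_{G'}(x,C')\}.$$
These sets cover $V(G')$. Note that $\operatorname{dist}_{G'}(x,C')=\operatorname{dist}_G(\pi x,C)$. We claim that
$$\operatorname{dist}_{G'}(x,y)\le3\operatorname{dist}_G(\pi x,\pi y)\qquad(x,y\in A_j).\tag{3}$$

Let $D=\operatorname{dist}_G(\pi x,\pi y)$. If a shortest path from $\pi x$ to $\pi y$ avoids $C$, it lifts to $G'$ and (3) follows. Otherwise, the distances $a,a'$ from $x,y$ to $P_j$ satisfy $a+a'\le D$. Nearest points of $P_j$ to $x$ and $y$ have projections at distance at most $a+D+a'$. They are therefore at most that far apart along $P_j$. So $\operatorname{dist}_{G'}(x,y)\le D+2(a+a')\le3D$.

By (3), $\pi$ is injective on $A_j$, and each coordinate of $f'\circ(\pi|_{A_j})^{-1}$ is $3K$-Lipschitz for the metric of $G$. Any such partial map $\phi$ into a tree extends to $V(G)$ with the same constant. Indeed, for a new vertex $v$, the balls with centres $\phi(u)$ and radii $3K\operatorname{dist}_G(u,v)$ are pairwise intersecting subtrees. They have a common vertex, which we take as $\phi(v)$.

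Take the product of these extensions over all coordinates and all $j$. Each fibre meets each $\pi(A_j)$ in at most $K$ vertices, so this is a $(b,4d,4K)$-code. ∎

A graph is *$k$-almost-embeddable* if deleting at most $k$ vertices leaves a union $G_0\cup G_1\cup\dots\cup G_s$, with $s\le k$, of the following form.

- $G_0$ is embedded in a surface of Euler genus at most $k$. There are disjoint closed discs $D_1,\dots,D_s$ that meet $G_0$ only in vertices on their boundaries.
- $G_1,\dots,G_s$ are pairwise disjoint. The vertices common to $G_i$ and $G_0$ are the vertices $x_1,\dots,x_m$ on $\partial D_i$, in cyclic order. The graph $G_i$ has a path-decomposition $(X_1,\dots,X_m)$ with $x_j\in X_j$ and $|X_j|\le k$.

This property passes to spanning subgraphs.

**Lemma 10.** For fixed $k$ and $\Delta$, the $k$-almost-embeddable graphs of maximum degree at most $\Delta$ have bounded codes.

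*Proof.* By Lemma 7, we may ignore the deleted vertices. For each $i\ge1$ and $v\in V(G_i)$, choose an index $j(v)$ with $v\in X_{j(v)}$, taking $j(x_j)=j$. Identify $D_i$ with a round disc. For each edge $vw$ of $G_i$ with $j(v)\ne j(w)$, draw the chord $x_{j(v)}x_{j(w)}$. Say that it *covers* the indices between $j(v)$ and $j(w)$, inclusive.

If this chord covers $j$, then $X_j$ contains $v$ or $w$. So each index is covered by at most $k\Delta$ chords. A chord crossing a given chord covers one of its two ends. Hence each chord is crossed by at most $2k\Delta$ others.

Add the chords to $G_0$, with a new vertex at each crossing point. The result has bounded degree and genus, so it has a bounded code. Pull this code back along the map that fixes $V(G_0)$ and sends $v\in V(G_i)$ to $x_{j(v)}$. ∎

In a tree-decomposition $(B_t)$, the *adhesion sets* are the intersections of adjacent bags. The *torso* at $t$ is $G[B_t]$ with each adhesion set at $t$ made into a clique. We use the structure theorem of Robertson and Seymour [RS]: for every $h$ there is $k$ such that every $K_h$-minor-free graph has a tree-decomposition with $k$-almost-embeddable torsos and adhesion sets of size at most $k$.

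**Proposition 11.** For fixed $h$ and $\Delta$, the $K_h$-minor-free graphs of maximum degree at most $\Delta$ have bounded codes.

*Proof.* Assume that $G$ is connected and $\Delta\ge1$, and fix such a decomposition. We adapt the recursion used for tree-partitions in [DO].

For $B\subseteq V(G)$, let $R(B)$ be the graph on $B$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $B$. The neighbours of a component of $G-B_t$ lie in one adhesion set. So $R(B_t)$ is a spanning subgraph of the torso and has maximum degree at most $k\Delta$. By Lemma 10, it has a bounded code.

Put $m=2\Delta$ and $s=4k\Delta^2$.

*Claim. Every set $S$ of at most $s$ vertices is contained in a set $B$ such that:*

1. *each component of $G-B$ has at most $s$ vertices with a neighbour in $B$;*
2. *$R(B)$ has a bounded code sending $S$ to the root.*

There are at most $m$ bags $B_{t_i}$ whose union $B^*$ has the property that each component of $G-B^*$ contains at most $s/m$ vertices of $S$. To find them, root the decomposition. Repeatedly choose a lowest node whose subtree contains, in its bags, more than $s/m$ unmarked vertices of $S$, and mark all vertices in those bags.

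Put $B=B^*\cup S$. A component of $G-B$ has at most $mk$ neighbours in $B^*$ and at most $s/m$ in $S\setminus B^*$. Since $\Delta(mk+s/m)=s$, this proves item 1. It also shows that $R(B)$ has bounded degree.

Let $Z\subseteq B$ consist of $S$ and, for each $i\ne j$, the adhesion set of the first edge on the path from $t_i$ to $t_j$. Then $Z$ has bounded size and meets every path of $G$ from $B_{t_i}$ to $B_{t_j}$, including one-vertex paths. Hence $R(B)-Z$ is a disjoint union of subgraphs of the graphs $R(B_{t_i})$. Lemma 7 gives item 2, proving the claim. Let $(b,d,K)$ be common parameters for all these codes.

We now recurse on pairs $(U,S)$, where $G[U]$ is connected, $\emptyset\neq S\subseteq U$ and $|S|\le s$. Start with $U=V(G)$ and a singleton $S$.

Given $(U,S)$, take $B$ and a code $f^U$ of $R(B)$ from the claim. Call $W=B\cap U$ its *piece*. Its *children* are the pairs $(U',S')$ in which $U'$ is the vertex set of a component of $G[U\setminus W]$, and $S'$ is the set of vertices of $U'$ with a neighbour in $W$. By connectedness and item 1, we have $1\le|S'|\le s$. The pieces partition $V(G)$. Every edge either lies in a piece or joins a piece to the set $S'$ of one of its children.

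For each child choose an *anchor* $z\in W$ with a neighbour in $U'$. At most $K\Delta$ children have the same value $f^U(z)$. Distinguish them by assigning each a marker $\mu$ from a fixed set of $K\Delta$ new letters. Define prefixes $\rho_i^U$, empty for the initial pair, and a map $F$ by
$$\rho_i^{U'}=\rho_i^U\,f_i^U(z)\,\mu,\qquad F_i(v)=\rho_i^U\,f_i^U(v)\quad(v\in W).$$
Here juxtaposition denotes concatenation.

Cutting the words of $F(v)$ at their markers identifies the successive children that lead to the piece of $v$, and then $f^U(v)$. So the fibres of $F$ have size at most $K$.

The ends of an edge inside a piece have images at distance at most $K$ in each coordinate. Consider an edge $xy$ with $x\in W$ and $y\in S'$. Then $F_i(y)=F_i(z)\mu$. Also, $x$ and $z$ are equal or adjacent in $R(B)$, since both have neighbours in $U'$. So $\operatorname{dist}(F_i(x),F_i(y))\le K+1$, and $F$ is a bounded code. ∎

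Propositions 6 and 11 prove Theorem 1.

## 4. Proof of Theorem 2

### Rigidity preliminaries

A *configuration* is any $p\in(\mathbb R^2)^V$; its points may coincide. The differential at $p$ of the function $\ell_{uv}(x)=\frac12|x_u-x_v|^2$ is the functional
$$R_{uv}(q)=\langle p_u-p_v,\ q_u-q_v\rangle.$$
An edge set is *independent at $p$* if its functionals are linearly independent. A vector in their common kernel is a *flex*.

Every $R_{uv}$ vanishes on the *trivial motions*, which are spanned by the infinitesimal translations and rotations. These form a 3-dimensional space unless all points coincide. Counting dimensions gives the following fact.

**(R1)** If $|Y|\ge2$ and $2|Y|-3$ edges inside $Y$ are independent at $p$, then their functionals span all functionals on $(\mathbb R^2)^Y$ that vanish on trivial motions.

Call an edge set *Laman-sparse* if every set of $s\ge2$ vertices spans at most $2s-3$ of its edges. Call a family of points *generic* if its coordinates are algebraically independent over $\mathbb Q$. We use the theorem of Pollaczek-Geiringer and Laman [La].

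**(R2)** A Laman-sparse edge set is independent at every generic configuration.

We also need an interpolation fact. Let $Q_1,\dots,Q_k$ be disjoint sets of $\binom{m+2}2$ points each, whose union is generic. No three of these points are collinear. No nonzero real polynomial of degree at most $m$ vanishes on a set $Q_i$, because the evaluation determinant is a nonzero integer polynomial in the coordinates. Substituting one point at a time gives:

**(R3)** If a nonzero real polynomial $P(p)$ has degree at most $m$ in each point $p_v$, and $c:V\to\{1,\dots,k\}$ is arbitrary, then $P(p)\ne0$ for some $p$ with $p_v\in Q_{c(v)}$ for all $v$.

### Placing the graph on boundedly many points

Write $e(Y)$ for the number of edges inside $Y$, and $e(Y,A)$ for the number between disjoint sets $Y$ and $A$.

**Lemma 12.** For every $0<\eta<1$ there is a finite generic set $Q\subset\mathbb R^2$ with the following property. Let $G=(V,E)$ be Laman-sparse, with $e(Y)\le(2-2\eta)|Y|$ for all $Y\subseteq V$. Then there is $p:V\to Q$ such that:

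(i) $E$ is independent at $p$;

(ii) whenever $u\ne v$ and $p_u=p_v$, some flex $q$ has $q_u\ne q_v$.

*Proof.* Fix integers $D>8/\eta$ and $r>1/\eta$, and put $k=D^{2r}+1$. Take $Q=Q_1\cup\dots\cup Q_k$ as in (R3), with $m=k(D+1)$. Fix a further point $z$ such that $Q\cup\{z\}$ is generic. We use induction on $n=|V|$, the case $n=0$ being trivial.

*Step 1: splitting off a set of low degree.* Let $A_0$ be the set of vertices of degree greater than $D$, so that $|A_0|\le4n/D$. Choose $A\supseteq A_0$ minimising $\delta(A)=(2-\eta)|A|-e(A)$. This is the closure operation familiar from Hrushovski's constructions. We have
$$\eta|A|\le\delta(A)\le\delta(A_0)\le8n/D<\eta n.$$
So $B=V\setminus A$ is nonempty, and its vertices have degree at most $D$. By minimality, every nonempty $Y\subseteq B$ satisfies
$$e(Y)+e(Y,A)\le(2-\eta)|Y|<2|Y|.\tag{4}$$
In particular, each vertex of $B$ has at most one neighbour in $A$.

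Choose $p$ on $A$ by applying induction to $G[A]$. Greedily choose a colouring $c:B\to\{1,\dots,k\}$ in which distinct vertices of the same colour are at distance greater than $2r$ in $G[B]$.

*Step 2: an auxiliary graph for each colour class $X$.* On the formal disjoint union $B\sqcup Q\sqcup\{z\}$, let $F_X$ consist of

- the edges of $G[B]$;
- an edge from $v$ to $p_a$ for each $va\in E$ with $v\in B$ and $a\in A$;
- an edge $vz$ for each $v\in X$.

Let $\emptyset\ne Y\subseteq B$ and $P\subseteq Q\cup\{z\}$. We claim that $Y\cup P$ spans at most $2|Y|$ edges of $F_X$, and at most $2|Y|-1$ if $|P|=1$. By summing over components, it suffices to treat connected $G[Y]$.

Suppose that $|Y\cap X|\ge2$. The balls of radius $r$ in $G[Y]$ around these vertices are disjoint, and each has more than $r$ vertices. So $|Y\cap X|<\eta|Y|$, and by (4) there are fewer than $2|Y|$ edges.

Suppose that $|Y\cap X|\le1$. Then (4) gives at most $2|Y|-1$ edges not incident with $z$, and there is at most one edge at $z$. For $P=\{z\}$ the count is at most $e(Y)+1\le2|Y|-1$, by Laman-sparsity. This proves the claim.

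Let $J$ be a Laman-sparse set of $2(|Q|+1)-3$ edges on $Q\cup\{z\}$, for example the square of a path. By the claim and the sparsity of $G$ and $J$, the set $F_X\cup J$ is Laman-sparse.

Keep the points of $Q\cup\{z\}$ in place, and temporarily place $B$ so that the whole configuration is generic. Then the functionals of $F_X$ remain independent when restricted to $(\mathbb R^2)^B$. Otherwise a nontrivial combination of them would involve only the coordinates at $Q\cup\{z\}$. By (R1), it would be a combination of the functionals of $J$, contradicting (R2).

*Step 3: choosing $p$ on $B$.* For each $X$, some maximal minor of the matrix of restricted functionals is therefore a nonzero polynomial in $(p_v)_{v\in B}$. It has degree at most $D+1$ in each $p_v$, because at most $D+1$ rows involve $p_v$. Apply (R3) to the product of these $k$ minors. We obtain points $p_v\in Q_{c(v)}$ at which the restricted functionals of $F_X$ are independent for every $X$.

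In particular, the functionals of the edges of $G$ meeting $B$ are independent on $(\mathbb R^2)^B$. Together with the induction hypothesis, this gives (i). It also shows that every flex of $G[A]$ extends to a flex of $G$, which gives (ii) for $u,v\in A$.

Finally, let $v\in B$ lie in the colour class $X$, and let $u\neq v$ satisfy $p_u=p_v$. Then $u\in A\cup X$. Choose $q\in(\mathbb R^2)^B$ on which the restricted functional of $vz$ equals 1 and all other restricted functionals of $F_X$ vanish. Extend $q$ by zero on $A$. It is a flex of $G$, with $\langle p_v-z,q_v\rangle=1$ and $\langle p_v-z,q_u\rangle=0$. This proves (ii). ∎

### Separating the vertices

For a configuration $x$, put $\varphi_{uvw}(x)=\det(x_v-x_u,\ x_w-x_u)$. Call $(u,v,w)$ *critical at $p$* if $uw$ is an edge, $v\ne u$ and $p_v=p_u$. For a critical triple, the differential at $p$ is
$$d\varphi_{uvw}(q)=\det(q_v-q_u,\ p_w-p_u).\tag{5}$$

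*Proof of Theorem 2.* Assume that $\varepsilon\le1$, and put $\eta=\varepsilon/4$. Let $E'$ be a maximal Laman-sparse subset of $E(G)$. Apply Lemma 12 to $(V,E')$ to obtain $p:V\to Q$. Flexes below are flexes of $E'$, while critical triples refer to all edges of $G$.

By maximality, every edge $uw$ of $G$ lies in a set $Y$ spanning exactly $2|Y|-3$ edges of $E'$. By (R1), this has two consequences.

- Wherever $E'$ is independent, $R_{uw}$ lies in the span of its functionals.
- We have $p_u\ne p_w$. Otherwise $q_u-q_w$ would vanish on trivial motions, and hence on all flexes, contrary to (ii).

We next arrange that (5) is nonzero on some flex, for every critical triple. For $T\in GL_2(\mathbb R)$, the set $E'$ is independent at $Tp$. The flexes at $Tp$ are the vectors $(T^{\mathsf T})^{-1}q$, where $q$ is a flex at $p$.

Given a critical triple, choose a flex $q$ with $a=q_v-q_u\ne0$, and put $b=p_w-p_u\ne0$. Then
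$$\det\big((T^{\mathsf T})^{-1}a,\ Tb\big)=\frac{\det(a,\ T^{\mathsf T}Tb)}{\det T}.$$
The numerator is a nonzero polynomial in $T$, since $T^{\mathsf T}T$ can be any positive definite matrix. Choose $T$ so that all these finitely many numerators are nonzero. Replace $p$ and $Q$ by $Tp$ and $TQ$. Properties (i) and (ii) still hold, and no three points of $Q$ are collinear.

By (i) and the implicit function theorem, the set
$$\{x:\ell_e(x)=\ell_e(p)\text{ for all }e\in E'\}$$
is a real-analytic manifold near $p$. Its tangent vectors are the flexes. Let $M$ be a connected neighbourhood of $p$ in this manifold on which $E'$ stays independent. By the first consequence above, every edge of $G$ has constant length on $M$. So every configuration in $M$ uses at most $\binom{|Q|}2$ lengths.

For $u\ne v$, the function $x_u-x_v$ is not identically zero on $M$, by (ii). Now take an edge $uw$ and a third vertex $v$. If $p_u,p_v,p_w$ are distinct, then $\varphi_{uvw}(p)\ne0$. Otherwise, after possibly exchanging $u$ and $w$, the triple is critical, and $\varphi_{uvw}$ has nonzero differential along $M$.

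Finitely many analytic functions on a connected manifold, none identically zero, are simultaneously nonzero at some point. Such a point of $M$ is a drawing of $G$. ∎

## 5. Proof of Theorem 3

### Part (a)

By Theorem 2, we need only consider $\Delta=4$. With probability tending to 1, the graph $G$ has the following two properties.

**(P1)** It contains a Laman-sparse set $E'$ of $2n-3$ edges.

**(P2)** No nonempty set of $s\le\sqrt n$ vertices spans at least $5s/4$ edges.

Property (P1) says that $G$ is generically rigid in the plane. Jackson, Servatius and Servatius [JSS] proved the stronger statement that it is asymptotically almost surely globally rigid.

For (P2), use the configuration model. The expected number of offending sets of size $s$ is at most
$$\binom ns2^{4s}(2s/n)^{5s/4}\le\big(O(n^{-1/8})\big)^s.$$
The sum over $s$ tends to zero, and the model is simple with probability bounded away from zero.

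Assume (P1) and (P2), with $n$ large. Colour $G$ with $4^7+1$ colours so that distinct vertices of the same colour are at distance at least 8. By (R2) and (R3), with $m=4$, there is a configuration $p$ with $p_v\in Q_{c(v)}$ at which $E'$ is independent. Here $Q=\bigcup Q_i$ is a fixed finite set.

Consider a critical triple $(u,v,w)$. The functional (5) vanishes on trivial motions. By (R1), it equals $\sum_{e\in E'}\omega_eR_e$ for some vector $\omega$. We show that $\omega$ has more than $\sqrt n$ nonzero entries.

Let $H$ be the component containing $u$ of the graph $(V,\{e:\omega_e\ne0\})$. Then $v\in V(H)$. Otherwise, translating only $H$ in a direction not parallel to $p_w-p_u$ would make (5) nonzero while $\sum\omega_eR_e$ vanishes. So $s=|V(H)|\ge8$.

For $y\in V(H)\setminus\{u,v\}$, comparing coefficients of $q_y$ gives
$$\sum_{y':\,yy'\in E'}\omega_{yy'}(p_y-p_{y'})=0.$$
The vertex $y$ and its neighbours occupy distinct points of $Q$, so the vectors $p_y-p_{y'}$ are pairwise nonparallel. Hence $y$ has degree at least 3 in $H$. Thus $H$ has at least $(3s-4)/2\ge5s/4$ edges. By (P2), $s>\sqrt n$, as required.

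The Erdős–Littlewood–Offord theorem [Er] says that a real linear form with at least $s$ nonzero coefficients vanishes at a uniformly random 0–1 vector with probability $O(s^{-1/2})$. Choose nine independent such vectors in $\{0,1\}^{E'}$. A given $\omega$ is orthogonal to all nine with probability $O(n^{-9/4})$. There are at most $4n^2$ critical triples, so for some choice this happens for none of them.

A generic linear combination $t$ of these nine vectors has at most $2^9$ distinct entries, and $\langle\omega,t\rangle\ne0$ for every critical triple. Since $E'$ is independent at $p$, there is a smooth curve $x(\tau)$ with $x(0)=p$ and
$$\ell_e(x(\tau))=\ell_e(p)+\tau t_e\qquad(e\in E').$$
For each critical triple, $\varphi_{uvw}(x(\tau))=\tau\langle\omega,t\rangle+O(\tau^2)$, which is nonzero for small $\tau>0$. As every vertex has a neighbour, this also separates all pairs that coincide at $p$. Distinct points of $Q$ stay distinct, and triples of distinct points stay noncollinear.

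So $x(\tau)$ is a drawing of $G$ for small $\tau>0$. Only three edges lie outside $E'$, so it has at most $2^9\binom{|Q|}2+3$ lengths. ∎

### Part (b)

We refine the counting method of [CDMW]. Put $m=\Delta n/2$, and let $1\le k\le n/\log n$. Let $U$, with $n\le U\le n^2$, be an integer upper bound for the number of pairs among any $n$ distinct points of the plane whose distances lie in any set of $k$ values.

In $N=2n+k$ variables, consider the quadratic polynomials
$$f_{uv,i}=(x_u-x_v)^2+(y_u-y_v)^2-\lambda_i.$$
Let $G$ be a labelled graph with $m$ edges and $\operatorname{ddn}(G)\le k$. A degenerate drawing gives a point $\xi\in\mathbb R^N$ and, for each edge $e$, an index $i(e)$ with $f_{e,i(e)}(\xi)=0$.

Start with $Z=\mathbb C^N$, and process the edges in lexicographic order. If $f_{e,i(e)}$ vanishes identically on $Z$, do nothing. Otherwise call $e$ *essential*, and replace $Z$ by an irreducible component of $Z\cap\{f_{e,i(e)}=0\}$ containing $\xi$. Each replacement lowers the dimension, so the number $j$ of essential edges is at most $N$.

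By Bézout's inequality, the degrees of the components at each replacement sum to at most $2\deg Z$. So, given the essential edges and their indices, there are at most $2^j$ possible final varieties $Z$.

The final $Z$ determines the set of pairs $uv$ for which some $f_{uv,i}$ vanishes identically on $Z$. This set contains $E(G)$. It has at most $U$ elements, because $\xi\in Z$. Hence the number of possible graphs $G$ is at most
$$\sum_{j\le N}\binom{n^2}j(2k)^j\binom U{m-j}\ \le\ e^{2n}\sum_{j\le N}(2kn)^j(U/n)^{m-j}\ \le\ e^{O(n)}(kn)^{2n}(U/n)^{m-2n}.$$
Here we used $\binom aj\le e^n(a/n)^j$, $1\le U/n\le2kn$, $(2kn)^k=e^{O(n)}$, and $N\le m$ for large $n$.

For large admissible $n$, there are at least $(n/3\Delta)^{m}$ labelled $\Delta$-regular graphs [BMW]. Therefore
$$\Pr[\operatorname{ddn}(G)\le k]\le\Big(C_\Delta\,k^2\,(U/n^2)^{(\Delta-4)/2}\Big)^n.\tag{6}$$

Each distance occurs $O(n^{4/3})$ times [SST], so we may take $U=O(kn^{4/3})$. The expression in parentheses in (6) is then $O_\Delta(k^{\Delta/2}n^{-(\Delta-4)/3})$.

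Guth and Katz [GK] proved that $n$ points determine $O(n^3\log n)$ quadruples $(a,b,a',b')$ with $|a-b|=|a'-b'|\ne0$. By Cauchy–Schwarz, we may also take $U=O(\sqrt{kn^3\log n})$. The expression is then $O_\Delta\big(k^{(\Delta+4)/4}(\log n/n)^{(\Delta-4)/4}\big)$.

Let $k$ be the integer part of the bound in Theorem 3(b). For small enough $c$, one of these two estimates makes (6) at most $2^{-n}$. ∎

## 6. Proof of Theorem 4

We cover $G$ by subgraphs of small bandwidth, an idea used for universal graphs by Alon and Capalbo [AC].

Put $k=\lceil\Delta/2\rceil$. Embed $G$ in a $2k$-regular graph and apply Petersen's 2-factor theorem. This writes $G$ as a union of spanning subgraphs $G_1,\dots,G_k$ of maximum degree at most 2. Each $G_i$ is a disjoint union of paths and cycles. So there is a bijection $\pi_i:V\to\{1,\dots,n\}$ with $|\pi_i(u)-\pi_i(v)|\le2$ for all $uv\in E(G_i)$.

Put $L=\lceil(\log_2n)/k\rceil$. Take independent fair bits $\xi_{i,a}$, and define
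$$f_i(v)=\sum_{a=\pi_i(v)}^{\pi_i(v)+L-1}\xi_{i,a}\,2^{a\bmod L}.$$
For $uv\in E(G_i)$, the integers $f_i(u)$ and $f_i(v)$ differ in at most two cyclically consecutive binary digits. So their difference takes at most $9L$ values.

Greedily partition $V$ into at most $2kL$ classes so that, within a class, the values of each $\pi_i$ differ by at least $L$. Within a class, the vectors $f(v)=(f_1(v),\dots,f_k(v))$ are independent and uniform on a set of size $2^{kL}\ge n$. The probability that some $t$ vertices of one class share a vector is at most $\binom nt n^{1-t}\le n/t!$. This is less than 1 for some $t=O(\log n)$.

We can therefore fix the bits so that every fibre of $f$ has size $O_\Delta(\log^2n)$. Number the vertices within each fibre, and let $f_0(v)$ be the number given to $v$.

Choose $\theta_0,\dots,\theta_k$ so that they and $2\pi$ are linearly independent over $\mathbb Q$. Place $v$ on the unit circle at angle $\sum_{i=0}^k\theta_if_i(v)$. These are distinct points of a circle, so they form a drawing. The length of $uv$ is determined by the vector $(f_i(u)-f_i(v))_{i=0}^k$. The number of lengths is therefore at most
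$$k\cdot O_\Delta(\log^2n)\cdot9L\cdot(2^{L+1})^{k-1}=O_\Delta(n^{1-1/k}\log^3n).\qquad∎$$

## 7. What remains open

The distance number is bounded for maximum degree 3 and can be polynomially large for maximum degree 5. I do not know whether it is bounded for *all* graphs of maximum degree 4. The proof of Theorem 3(a) spends a separate length on each redundant edge, so it does not cover, for example, disjoint unions of many 4-regular graphs. The constants in Theorems 1, 2 and 3(a) are very large, and I have not tried to optimise them.
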